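\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\bullet$\vspace{0.25cm}}
\def\Z{{\mathbb Z}}
\def\W{{\cal W}}
\def\G{{\cal G}}
\def\F{{\cal F}}
\def\H{{\cal H}}
\def\av{\mathop{\rm av}\nolimits}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{lem}{\indent Lemma}
\newtheorem{cor}{\indent Corollary}
\newtheorem{rem}{\indent Remark}
\newtheorem{ex}{\indent Example}

\title{The stationary regime of sparse random networks of spiking neurons with memory of variable length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of spiking neurons with memory of variable length on a fixed directed random graph of bounded mean degree. We prove that, as the network grows, its stationary regime obeys the dynamic cavity equation. The spike trains received by a typical neuron become independent samples from the empirical law of all spike trains, and this law is a fixed point of the input-output map of a single neuron. The result holds for every mean degree, every coupling strength and every positive rate of spontaneous spikes, with no assumption of monotonicity, stability or uniqueness. It also holds at almost all times, on every time scale, from initial conditions that may depend on the graph. The proof combines the Pinsker factor of the limiting spike trains with a causal resampling of the network and a counting argument. Finally we consider inter-spike intervals. Contrary to a theorem of Galves and L\"ocherbach, their correlations need not vanish in large critical Erd\H os--R\'enyi networks. A renewal description does hold when the synapses are many and individually weak.
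\end{abstract}

\section{Introduction}
A neuron is connected to a very small fraction of the network it belongs to. Its connections persist over a huge number of spikes, and its behavior depends on what it has received since it last fired. Galves and L\"ocherbach (2013) introduced a class of interacting chains with this kind of memory. They constructed the stationary process when spontaneous spikes are frequent or interactions are weak. They then placed the model on a critical directed Erd\H os--R\'enyi graph and asked what the spike train of one neuron looks like in a large stationary network.

Theoretical neuroscience has a standard answer, meant for every mean degree and every coupling strength. One assumes that the inputs of a neuron are independent and have the same statistics as its output, and one solves the resulting one-neuron problem. This assumption underlies the theory of sparse networks of Brunel (2000) and the self-consistent scheme of Dummer, Wieland and Lindner (2014). In statistical physics it is the dynamic cavity equation for fully asymmetric graphs. It goes back to Derrida and Pomeau (1986) and Derrida, Gardner and Zippelius (1987). For its form on path space see Neri and Boll\'e (2009) and Metz and P\'erez Castillo (2026).

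The usual justification is that the graph is locally a tree. This argument applies to bounded time intervals and to initial conditions that carry no global information on the graph. Rigorous results of this kind, in great generality, are due to Lacker, Ramanan and Wu (2023, 2025) and to Ganguly and Ramanan (2024). They do not reach the stationary regime. In a supercritical graph with $N$ vertices, activity travels around loops after a time of order $\log N$, and the stationary law is a complicated function of the whole graph. The network might settle in a rare state, adapted to its graph, in which the inputs of a neuron are dependent. Long-time behavior and invariant measures are among the open problems listed by Ramanan (2024). Long-time results are known for particular models, such as the threshold contact process (Chatterjee and Durrett 2011) and Gaussian systems (Hu and Ramanan 2025).

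We prove that the cavity equation holds in the stationary regime, at all degrees and couplings. The main obstacle is the memory of the neurons. When a unit depends only on the previous state of its inputs, the equation reduces to a recursion for one-time marginals. With memory, the output on a time window depends on the inputs on a longer window, and no finite set of marginals is closed.

Our last step is a first moment bound. Such bounds are a classical way to exclude colorings of random graphs, see Bollob\'as (1981) and Bowen (2010). The idea of applying one to a randomized version of the process appears in Backhausz and Szegedy (2019). Here it cannot be applied to the spike trains themselves, because the number of possible states of the network outweighs the cost of being atypical. Most of the work consists in building a second system of spike trains to which it does apply.

Section \ref{s:def} describes the model and states the main theorem. Section \ref{s:isi} is about inter-spike intervals. Sections \ref{s:tail}, \ref{s:res} and \ref{s:count} prove the main theorem, and Section \ref{s:pisi} proves the results on inter-spike intervals.

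\section{Chains with memory of variable length on a sparse random graph: the cavity equation}\label{s:def}
Let $\W$ be a countable set of marks. A mark $w$ describes a neuron and its synapses, and in particular its number $d(w)\ge0$ of inputs. Each neuron $i\in\{1,\dots,N\}$ receives independently a {\it row} $G_i=(w_i,\partial i)$. Here $w_i$ has law $\rho_N$, and $\partial i$ is a list of $d(w_i)$ independent uniformly chosen neurons. The graph $G=(G_i)$ is fixed for all time. We assume that
\begin{equation}\label{e:graph}
\rho_N\to\rho,\qquad \sup_N\sum_w\rho_N(w)d(w)^2<\infty,\qquad -\sum_w\rho(w)\log\rho(w)<\infty .
\end{equation}

At each time $t\in\Z$, neuron $i$ emits a letter $X_i(t)$ from a finite alphabet $A$. The letters of a subset $A_*\subset A$ reset its memory. We write $x[s,t]=(x(s),\dots,x(t))$ and $X_{\partial i}=(X_j)_{j\in\partial i}$. Let $L=L_i(t)$ be the last time before $t$ at which $X_i$ belongs to $A_*$. Given the past, the neurons update independently, and $X_i(t)=a$ with probability
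\begin{equation}\label{e:dyn}
p\big(a\,\big|\,w_i,\ X_i[L,t-1],\ X_{\partial i}[L,t-1]\big).
\end{equation}
Our only assumption on $p$ is that there are $\delta>0$ and letters $a_w\in A_*$ such that
\begin{equation}\label{e:delta}
p(a_w\,|\,w,\cdot\,,\cdot)\ge\delta\quad\mbox{ for all }w\in\W.
\end{equation}

We realize (\ref{e:dyn}) with i.i.d.\ uniform variables $\zeta_i(t)$, in such a way that $X_i(t)=a_{w_i}$ whenever $\zeta_i(t)\le\delta$. We call this event a {\it spontaneous reset}. After a spontaneous reset at time $s$, the word $X_i[s,t]$ is a function of $\zeta_i[s,t]$ and $X_{\partial i}[s,t-1]$. All neurons reset simultaneously at infinitely many times, so each finite graph carries a unique stationary process.

The past $(X(t))_{t\le0}$ may be chosen in any way, possibly depending on $G$. It is independent of the later noise and is subject only to
\begin{equation}\label{e:age}
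\sup_N\frac1N\sum_iE\,L_i(1)^2<\infty .
\end{equation}
By (\ref{e:delta}), the stationary process satisfies (\ref{e:age}).

\begin{ex}\label{ex:gl}
The Galves--L\"ocherbach model has $A=\{0,1\}$, $A_*=\{1\}$ and spiking probability
\begin{equation}\label{e:gl}
\phi\Big(\sum_jW_{j\to i}\sum_{s=L}^{t-1}g(t-s)X_j(s),\ t-L\Big),
\end{equation}
with $g\ge0$ and $\phi\ge\delta$. In the directed Erd\H os--R\'enyi graph, each synapse $j\to i$, $j\neq i$, is present independently with probability $\lambda_N/N$, where $\lambda_N\to\lambda\in(0,\infty)$. The weights of the synapses are i.i.d.\ copies of a variable $W$ that takes finitely many values, of either sign. The mark of a neuron is the list of its incoming weights, in random order.
\end{ex}

\begin{ex}
Taking $A_*=A$ gives all finite-state Markov rules with transition probabilities bounded below, including those that depend on the state of the neuron itself. Finitely many populations, for instance an excitatory and an inhibitory one, are obtained by letting each letter carry the population of the neuron that emits it.
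\end{ex}

We now describe the one-neuron problem. Take a mark $w$ with $d=d(w)$, input trains $x_1,\dots,x_d\in A^\Z$ and a noise sequence $\zeta$. The spontaneous resets determine, almost surely, a unique output train $\Phi_w(x_1,\dots,x_d,\zeta)$. Let $F_w(m_1,\dots,m_d)$ be its law when the inputs are independent with laws $m_1,\dots,m_d$. The map $F_w$ is continuous for the weak topology.

Given a law $\mu$ on $A^\Z$, let $\nu^\mu$ be the law of $(w,x_0,x_1,\dots,x_d)$, where $w$ has law $\rho$, the trains $x_1,\dots,x_d$ are i.i.d.\ with law $\mu$, and $x_0=\Phi_w(x_1,\dots,x_d,\zeta)$. The {\it cavity equation} is
\begin{equation}\label{e:cav}
\mu=\sum_w\rho(w)F_w(\mu,\dots,\mu).
\end{equation}

Let $n_N\to\infty$, at any speed, and let $t_N$ be an independent uniform time in $\{1,\dots,n_N\}$. With $\theta$ denoting the time shift, put
$$\nu_N=\frac1N\sum_i\delta_{(w_i,\ \theta^{t_N}X_i,\ \theta^{t_N}X_{\partial i})},\qquad \mu_N=\frac1N\sum_i\delta_{\theta^{t_N}X_i}.$$
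For the stationary process the shift has no effect and can be omitted. The sequence $(\nu_N)$ is tight, since $A^\Z$ is compact and the empirical law of the marks tends to $\rho$.

\begin{theo}\label{t:main}[The cavity equation in the stationary regime]\\
Assume (\ref{e:graph}), (\ref{e:delta}) and (\ref{e:age}). Let $\nu$ be any subsequential limit in distribution of $\nu_N$, and let $\mu$ be the law of $x_0$ under $\nu$. Then almost surely
$$\nu=\nu^\mu .$$
In particular $\mu$ solves (\ref{e:cav}). The same holds for the Erd\H os--R\'enyi networks of Example \ref{ex:gl}, for all $\lambda$, $W$, $g$ and $\phi\ge\delta$.
\end{theo}

The last assertion follows from the first. Let $d(w)$ be Poisson with mean $\lambda_N/(1-\lambda_N/N)$, and condition on having no self-loop and no multiple edge. This gives exactly the Erd\H os--R\'enyi graph, and the probability of the conditioning event stays bounded away from zero. The theorem says that the distance from $\nu_N$ to a closed set tends to zero in probability, and such a statement survives the conditioning.

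\begin{cor}
If (\ref{e:cav}) has a unique solution $\mu_*$, then $\nu_N\to\nu^{\mu_*}$ in probability. In the stationary regime, after averaging over the graph, any fixed number of spike trains converge to independent copies of $\mu_*$.
\end{cor}

The second statement follows from the first by exchangeability. For example, uniqueness holds in Example \ref{ex:gl} whenever $\lambda\le1$. Indeed, iterating (\ref{e:cav}) expresses $\mu$ as the law at the root of a Galton--Watson tree, which is then finite.

\begin{rem}
In general $\mu$ may be random, and it need not be shift invariant, so the theorem allows for multistability and for collective oscillations. It shows that every such phenomenon must already be present in the one-neuron equation (\ref{e:cav}). It does not say which solution is selected when there are several, and it gives no rate of convergence.
\end{rem}

The proof has three steps.
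\begin{enumerate}
\item The inputs of a neuron are independent given their remote futures. This attaches to each neuron a law $m_i$, with $m_i\approx F_{w_i}(m_{\partial i})$ (Section \ref{s:tail}).
\item We resample all trains from the laws $m_i$, causally in time. We do so by a rule that uses the $m_i$ essentially only at a sparse set of neurons, called sources (Section \ref{s:res}).
\item Information about a sparse set of neurons costs almost nothing if their rows are erased at the same time. A counting argument then shows that the resampled trains have independent inputs, and hence so do the original ones (Section \ref{s:count}).
\end{enumerate}

\section{Correlations between inter-spike intervals at finite mean degree}\label{s:isi}
Consider the stationary network of Example \ref{ex:gl}. Let $S_1<S_2<\dots$ be the positive spike times of a given neuron, and let ${\rm Cov}^G$ denote covariance for a fixed graph.

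Theorem 3 of Galves and L\"ocherbach (2013) concerns the case $W\equiv1$ and $\lambda_N=1+\vartheta/N$. It asserts that
$$|{\rm Cov}^G(S_3-S_2,S_2-S_1)|\le3\delta^{-2}N(1-\delta)^{\sqrt N}$$
with probability tending to one. The first part of the next theorem shows that this is false. The gap is in the last line of the proof of their Proposition 4. Even when no short loop passes through a neuron, its earlier spikes carry information on its inputs, and these inputs have a memory of their own. The second part gives a condition under which the intended conclusion, an approximately renewal spike train, is true.

\begin{theo}\label{t:isi}
\begin{enumerate}
\item Let $0<\delta<1$, $W\equiv1$, $g(s)=1_{\{s=2\}}$ and $\phi(u,n)=\delta+(1-\delta)\min(u^+,1)$. There is $c(\delta)>0$ such that, for every $\lambda>0$,
$$\liminf_NP\Big({\rm Cov}^G(S_3-S_2,S_2-S_1)=-c(\delta)\Big)\ge\lambda^2e^{-3\lambda}.$$
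\item Let $\phi\ge\delta$ be $C_\phi$-Lipschitz in its first variable, and put $\Gamma(n)=\sum_{s=1}^ng(s)$. Let $\mu$ be any solution of (\ref{e:cav}), for instance a limit of $\mu_N$, and put $r(t)=\mu(x(t)=1)$. Let $\tilde x$ be the time-inhomogeneous renewal process with spiking probability
$$\phi\Big(\lambda E[W]\sum_{s=L}^{t-1}g(t-s)r(s),\ t-L\Big).$$
Then $\tilde x$ can be coupled with a train $x$ of law $\mu$ so that, for all $t$,
$$P(x(t)\ne\tilde x(t))\le\frac{C_\phi}\delta\sqrt{\lambda E[W^2]}\ \sum_{n\ge1}(1-\delta)^{n-1}\Gamma(n).$$
\end{enumerate}
\end{theo}

The example in part 1 satisfies the hypotheses of the cited theorem. The correlation is negative, like the one measured by Nawrot et al.\ (2007). In part 2, weights of order $1/\lambda$ give an error of order $\lambda^{-1/2}$, however large the mean coupling $\lambda E[W]$ is. Thus it is the number and weakness of the synapses that produce renewal behavior, and the size of the network alone does not. This agrees with the observation of Lindner (2006) that pooled spike trains retain temporal correlations.

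\section{Conditional independence given the remote future}\label{s:tail}
We write $\av_i$ for $\frac1N\sum_i$, $\|\cdot\|$ for total variation distance, $H$ for entropy, $I$ for mutual information and $D(\cdot|\cdot)$ for relative entropy. Let dist be a metric bounded by one for weak convergence of laws on $A^\Z$. To {\it pad} a finite word means to extend it by a fixed letter of $A_*$.

Fix a subsequence along which $\nu_N\to\nu$ in distribution. Adding a constant to $t_N$ changes its law by $o(1)$ in total variation. Hence the law of $\nu$ is shift invariant, and we may move the origin of time by a constant without changing this law. When we work on a window $[-M,M]$, we let $t_N$ be the time $-M-1$.

Let $B_r(i)$ be the set of neurons from which $i$ can be reached in at most $r$ steps. We say that it is a tree if its exploration meets no neuron twice. We use two facts, for fixed $r$.
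\begin{itemize}
\item[(G1)] The fraction of $i$ for which $B_r(i)$ is not a tree tends to zero in probability. So does the fraction of pairs with $B_r(i)\cap B_r(i')\ne\emptyset$.
\item[(G2)] For arbitrary random variables $b_i\in[0,1]$,
$$E\av_i\max_{v\in B_r(i)}b_v\le C_r\,(E\av_ib_i)^{2^{-r}}.$$
\end{itemize}
Fact (G1) holds because the size of $B_r(i)$ is tight. Fact (G2) follows by iterating the Cauchy--Schwarz inequality, since the out-degrees have bounded second moment. By (G1) and Chebyshev's inequality, an average over $i$ of bounded functions of independent randomness in $B_r(i)$ is close to its conditional mean. We call this the law of large numbers.

For a word $y$ on a finite window, let $\tau(y)$ be the position of its first letter in $A_*$, or its length if there is none. After that position, the transition probabilities (\ref{e:dyn}) involve only letters inside the window. Let $\tilde K(y|w,y_1,\dots,y_d)$ be their product, multiplied by $(2|A|)^{-\tau(y)}$. This is a sub-probability in $y$. Whatever the past, the product $K_i$ of all the transition probabilities of neuron $i$ over the window satisfies
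\begin{equation}\label{e:K}
K_i\le(2|A|)^{\tau_i}\,\tilde K(X_i|w_i,X_{\partial i}),\qquad \tau_i=\tau(X_i).
\end{equation}
Moreover $E\tau_i\le1/\delta$ and $E\tau_i^2\le2/\delta^2$.

For a law $\nu$ of $(w,x_0,\dots,x_d)$, let $\nu_{\rm in}$ be the marginal obtained by forgetting $x_0$.

\begin{lem}\label{l:lim}
\begin{enumerate}
\item Almost surely, under $\nu$, the mark has law $\rho$, and the conditional law of $x_0$ given $(w,x_1,\dots,x_d)$ is that of $\Phi_w(x_1,\dots,x_d,\zeta)$.
\item $E\,D(\nu_{\rm in}|\nu^\mu_{\rm in})\le\delta^{-1}\log(2|A|)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Take a finite window, extend it by $R$ steps to the left, and condition on $G$ and on the past before the extended window. If a large enough neighborhood $B_r(i)$ is a tree, then $\zeta_i$ is independent of $X_{\partial i}$ on the extended window. With probability $1-(1-\delta)^R$ there is a spontaneous reset in the extension. In that case $X_i$ on the original window is computed from these variables alone. Apply the law of large numbers and let $R\to\infty$.

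2. Restrict all trains to a finite window and fix a finite set $\W_0\subset\W$. Put $s_i=(w_i,X_{\partial i})$ if $w_i\in\W_0$, and $s_i=*$ otherwise. Let $\hat\sigma$ and $\hat\mu$ be the empirical laws of $(s_i)$ and $(X_i)$. Let $\sigma(\hat\mu)$ be the law of $s$ when $w$ has law $\rho_N$ and the inputs are i.i.d.\ with law $\hat\mu$.

For a fixed array of trains with empirical law $\hat\mu$, the inputs selected by a random row are i.i.d.\ with law $\hat\mu$. Therefore (\ref{e:K}) gives, for fixed values of $\hat\sigma$ and $\hat\mu$,
$$E\big[(2|A|)^{-\sum_i\tau_i};\ \hat\sigma,\hat\mu\big]\le\sum_{(s_i),(y_i)}\ \prod_i\sigma(\hat\mu)(s_i)\,K'(y_i|s_i)\le e^{-ND(\hat\sigma|\sigma(\hat\mu))}.$$
The sum is over arrays with these empirical laws, and $K'(\cdot|s)$ is the conditional average of $\tilde K$ given $s$. For the last inequality we dropped the constraint on $(y_i)$, summed over the $y_i$, and used the standard bound on the probability of an empirical law.

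There are polynomially many pairs $(\hat\sigma,\hat\mu)$. So Jensen's inequality gives $ED(\hat\sigma|\sigma(\hat\mu))\le\delta^{-1}\log(2|A|)+o(1)$. Let $N\to\infty$, using lower semicontinuity. Then let the window and $\W_0$ increase.
\end{proof}

By part 1, Theorem \ref{t:main} reduces to the identity $\nu_{\rm in}=\nu^\mu_{\rm in}$.

Draw $\nu$, and then draw $(w,x_0,\dots,x_d)$ from $\nu$. The joint law is invariant under the simultaneous shift of $\nu$ and of the trains. Put
$$\G_n=\sigma\big(\nu,w,\,x_r[n,\infty):0\le r\le d\big),\qquad\G=\bigcap_n\G_n,\qquad m(x)=\lim_{n\to\infty}\mu\big(\,\cdot\,|\,x[n,\infty)\big).$$
The weak limit $m(x)$ exists for $\mu$-almost every $x$, by backward martingale convergence. By part 2 of Lemma \ref{l:lim}, it also exists at $x_1,\dots,x_d$.

\begin{prop}\label{p:tail}
Given $\G$, the trains $x_1,\dots,x_d$ are independent with laws $m(x_1),\dots,m(x_d)$. Moreover, almost surely,
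$$m(x_0)=F_w\big(m(x_1),\dots,m(x_d)\big).$$
\end{prop}

\begin{proof}
Let $\H_n=\sigma(\nu,w,\,x_r[n,\infty):1\le r\le d)$. We compare the true law of $(\nu,w,x_1,\dots,x_d)$ with the law under which the inputs are i.i.d.\ with law $\mu$ given $(\nu,w)$. Both laws are shift invariant. Hence their relative entropy on $\H_n$ does not depend on $n$, and it is finite by Lemma \ref{l:lim}. By the chain rule, the two laws have the same conditional distributions given $\H_n$. So, given $\H_n$, the inputs are independent with laws $\mu(\cdot|x_r[n,\infty))$.

Realize $x_0$ as $\Phi_w(x_1,\dots,x_d,\zeta)$ with an independent noise $\zeta$. Let $\G'=\bigcap_n(\H_n\vee\sigma(\zeta[n,\infty)))$. By backward martingale convergence, given $\G'$ the inputs are independent with laws $m(x_r)$, and $\zeta$ is i.i.d.\ and independent of them. Thus $x_0$ has conditional law $F_w(m(x_1),\dots,m(x_d))$.

From the first spontaneous reset after time $n$ onwards, $x_0$ is determined by $\H_n$ and $\zeta[n,\infty)$. Hence $\G\subset\G'$ up to null sets. The conditional laws just computed are $\G$-measurable, so they are also the conditional laws given $\G$.

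It remains to show that $P(x_0\in\cdot\,|\G)=m(x_0)$. This is a case of Pinsker's formula, and we recall the argument. Let $\F_n=\sigma(\nu,x_0[n,\infty))$ and $\bar x(t)=(w,x_0(t),\dots,x_d(t))$. The variable $\bar x(0)$ has finite entropy by (\ref{e:graph}). Since $\G$ is shift invariant,
\begin{align*}
nH(x_0(0)|\F_1\vee\G)&=H(x_0[0,n)\,|\,\F_n\vee\G)\ \ge\ H(x_0[0,n)\,|\,\G_n)\\
&\ge H(x_0[0,n)\,|\,\nu)-I(\bar x[0,n);\G_n\,|\,\nu).
\end{align*}
The first term on the last line is at least $nH(x_0(0)|\F_1)$. The second equals $H(\bar x[0,n)|\nu)-nH(\bar x(0)|\G_1)$, which is $o(n)$. So $x_0(0)$ is independent of $\G$ given $\F_1$.

Shifting and iterating gives $P(x_0\in\cdot|\F_n)=P(x_0\in\cdot|\F_n\vee\G)$ for all $n$. We have $\G\subset\F_n\vee\G\subset\G_n$, so letting $n\to\infty$ concludes the proof.
\end{proof}

We now return to finite $N$. Fix a mark $w_0$ and a function $f(w,x_1,\dots,x_d)\in[0,1]$ that vanishes unless $w=w_0$ and depends only on the letters at times in $[0,T_0]$. For integers $\ell\le T<M'<M$ with $T\ge T_0$, define
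\begin{align*}
m_i&=\mu_N\big(x[-M,M]\in\cdot\ \big|\ x[M',M]=X_i[M',M]\big),\\
\kappa(\cdot|u)&=\mu_N\big(x[-\ell,-1]\in\cdot\ \big|\ x[0,T]=u\big).
\end{align*}
We regard $m_i$ as a law on $A^\Z$ by padding. Conditional laws given null events are defined in an arbitrary fixed way. Note that $\av_im_i=\mu_N$ on $[-M,M]$.

Let $a_i={\rm dist}(m_i,F_{w_i}(m_{\partial i}))$. Let $b_i$ be the total variation distance between two laws on the window $[-\ell,T]$. The first is $m_i$. The second is obtained by sampling from $m_i$ on $[0,T]$ and extending to the left with $\kappa$.

\begin{lem}\label{l:fin}
Given $\ell$ and $\varepsilon_1>0$, there is $T$ with the following property. For every $\varepsilon_2>0$ there are $M'$ and $M$ such that
$$\limsup_NE\av_ib_i\le\varepsilon_1,\qquad\limsup_NE\av_ia_i\le\varepsilon_2,$$
\begin{equation}\label{e:f}
\limsup_NE\Big|\av_i\int f(w_i,\cdot)\,d\Big(\bigotimes_{j\in\partial i}m_j\Big)-\nu_N(f)\Big|\le\varepsilon_2 .
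\end{equation}
\end{lem}

\begin{proof}
The three quantities are bounded functionals of $\nu_N$. They are continuous at every $\nu$ whose input marginals are absolutely continuous with respect to $\mu$. By Lemma \ref{l:lim}, it therefore suffices to bound them for the limit $\nu$.

By Pinsker's inequality, the first is at most
$$I\big(x_0[-\ell,-1];\ x_0(T,\infty)\ \big|\ x_0[0,T],\nu\big)^{1/2}.$$
This does not depend on $M'$ or $M$, and it tends to zero as $T\to\infty$. As $M\to\infty$ and then $M'\to\infty$, the padded law $\mu(x[-M,M]\in\cdot|x[M',M])$ converges weakly to $m(x)$. So the other two quantities tend to zero by Proposition \ref{p:tail}.
\end{proof}

\section{A causal resampling of the network}\label{s:res}
Let $u$ be a finite family of words on $[0,T]$, and let $y$ be one such word. A kernel $Q(y|u)$ is {\it causal} if, for each $t$, the law it gives to $y[0,t]$ depends only on $u[0,t)$. Equivalently, $Q(y|u)=\prod_tq_t(y(t)\,|\,y[0,t),u[0,t))$. If $u$ has law $\pi$, we write $\pi Q$ for the joint law of $(u,y)$, and we call the law of $y$ the output law.

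\begin{lem}\label{l:corr}
Let $Q$ be causal with output law $p$, and let $m$ be any law on $A^{[0,T]}$. There is a causal kernel $Q'$ with output law $m$ such that $\|\pi Q-\pi Q'\|\le2\|p-m\|^{1/2}$.
\end{lem}

\begin{proof}
We may assume that $a=\|p-m\|^{1/2}$ lies in $(0,1)$. Generate $z$ with $Q$, and build $y$ letter by letter. With probability $a$, declare the copy dead from the start. Otherwise it dies at the first $t$ such that $(1-a)p(z[0,t])>m(z[0,t])$. While it is alive, put $y(t)=z(t)$.

Let $\alpha(y[0,t])$ be the probability of being alive at time $t$ with this prefix. Then $\alpha\le m$. If the copy is not alive at time $t$, choose $y(t)=b$ with probability proportional to $(m-\alpha)(y[0,t)b)$.

Suppose that $y[0,t)$ has law $m$. Then the probability of having a given prefix $y[0,t)$ and not being alive at time $t$ is $\sum_b(m-\alpha)(y[0,t)b)$. So $y[0,t]$ has law $m$ as well. The construction is causal.

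Finally, let $B$ be the set of words $z$ that fail the test at some time. Then $(1-a)p(B)\ge m(B)\ge p(B)-a^2$, so $p(B)\le a$. Hence $P(y\ne z)\le2a$.
\end{proof}

Fix $\eta\in(0,1)$ and a finite set $\W_0\ni w_0$ with $\rho(\W_0)>1-\eta$. Flag each neuron with probability $\eta$, independently of everything else. A neuron is a {\it source} if it is flagged or if its mark is outside $\W_0$.

Fix $k\ge1$ and put $\ell=k^3$. Define an ordered tree ${\cal T}_i$ with root $i$ as follows. A vertex at depth less than $k$ that is not a source is called {\it inner}, and its children are its inputs. The other vertices have no children. They are either sources or non-sources at depth $k$. We call the latter {\it open leaves} and list them as $U(i)$. A neuron that is met several times gives several vertices. Let $\pi_i$ be the product of the laws $m_v$, $v\in U(i)$, restricted to $[0,T]$.

For a non-source $i$, define a kernel $\bar Q_i(y|u)$ by the following experiment on ${\cal T}_i$, with independent randomness at each vertex.
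\begin{itemize}
\item An open leaf $v$ carries $u_v$ on $[0,T]$, extended to $[-\ell,-1]$ with $\kappa$ and then padded.
\item A source $v$ carries a sample of $m_v$.
\item An inner vertex applies $\Phi_{w_v}$ to its children.
\end{itemize}
The word $y$ is the train at the root, restricted to $[0,T]$. This kernel uses $m_v$ only when $v$ is a source. It is not causal in general, because $\kappa$ reads all of $u_v$.

Let $Q_i$ minimize
$$e_i=\|\pi_iQ_i-\pi_i\bar Q_i\|$$
among the causal kernels whose output law is $m_i$ restricted to $[0,T]$. These kernels form a non-empty compact set, and we choose the minimizer by a fixed rule. For a source $i$, let $Q_i$ be the law $m_i$ restricted to $[0,T]$, and put $e_i=0$.

\begin{prop}\label{p:res}
Given $\eta$, $\W_0$ and $\varepsilon_3>0$, one can choose $k$, $T$, $M'$ and $M$ so that $\limsup_NE\av_ie_i\le\varepsilon_3$ and the left side of (\ref{e:f}) is at most $\varepsilon_3$.
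\end{prop}

\begin{proof}
Condition on $(G,X)$. By (G1) we need only consider a non-source $i$ such that $B_k(i)$ is a tree. Let ${\cal T}^+$ be the tree that ${\cal T}_i$ would be if no neuron were flagged. It has at most $n_k=(1+\max_{\W_0}d)^k$ vertices. Put $R=k^2$ and $\beta_k=n_k(1-\delta)^R$, so that $\ell=kR$ and $\beta_k\to0$.

Give the non-inner vertices $v$ of ${\cal T}^+$ independent trains $V_v$ with laws $m_v$. Compute the trains at the inner vertices with the maps $\Phi$, and let $\zeta$ denote all the noise used. This experiment does not involve the flags. Let $u=(V_v[0,T])_{v\in U(i)}$, let $y$ be the train at the root on $[0,T]$, and let $P_i$ be the law of $(u,y)$. Its first marginal is $\pi_i$.

\medskip
{\it Step 1: $P_i$ is almost causal.} Condition the noise on the event that every inner vertex of ${\cal T}^+$, at depth $j$ say, has a spontaneous reset in $((k-j-1)R,(k-j)R]$. This replaces $P_i$ by a law $P'$ with the same first marginal, and $\|P_i-P'\|\le\beta_k$. By induction from the leaves, $y[\ell,t]$ is now a function of $\zeta$ and $V[0,t)$.

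Put $y^0=y[0,\ell)$ and $Q'(y|u)=\prod_tP'(y(t)|y[0,t),u[0,t))$. The kernel $Q'$ is causal. Factorizing $P'$ in time gives
$$D(P'|\pi_iQ')=\sum_{t=0}^TI\big(u(t);\,y[0,t]\,\big|\,u[0,t)\big)\le\sum_{t=0}^TI\big(u(t);\,y^0\,\big|\,\zeta,V[0,t)\big).$$
For the inequality, note that $y[0,t]$ is a function of $(y^0,\zeta,V[0,t))$, and that $u(t)$ is independent of $(\zeta,V[0,t))$ given $u[0,t)$.

Given $(\zeta,V[0,t))$, the letters $V_v(t)$ are independent. Order the non-inner vertices of ${\cal T}^+$. Conditioning on further independent variables can only increase mutual information. So the chain rule gives, as in Shearer's inequality,
$$D(P'|\pi_iQ')\le\sum_{v\in U(i)}\ \sum_{t=0}^TI\big(V_v(t);\,y^0\,\big|\,\zeta,\,V[0,t),\,(V_{v'}(t))_{v'<v}\big).$$
The summands do not depend on the flags. Their sum over {\it all} $v$ and $t$ equals $I(V[0,T];y^0|\zeta)$, which is at most $\ell\log|A|$. A given $v$ belongs to $U(i)$ with probability at most $(1-\eta)^k$. Averaging over the flags and using Pinsker's inequality, we obtain
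\begin{equation}\label{e:shearer}
E\|P_i-\pi_iQ'\|\le\beta_k+\big((1-\eta)^kk^3\log|A|\big)^{1/2}.
\end{equation}
It is essential that this bound does not depend on $T$.

\medskip
{\it Step 2: $P_i$ is close to $\pi_i\bar Q_i$.} Let $\tilde m_v$ be the law of the train at $v$ in the experiment on ${\cal T}^+$. We can generate $P_i$ on the smaller tree ${\cal T}_i$, by giving each source the law $\tilde m_v$.

For fixed $k$ and $T$ there are finitely many marked trees, and the maps involved are continuous on compact sets. Hence there is a bounded increasing function $\omega$, depending on $k$ and $T$, with $\omega(0+)=0$ and with the following property. Put $\omega_i=\omega(\max_{B_k(i)}a_v)$. Then the second marginal of $P_i$ is within $\omega_i$ of $m_i$ on $[0,T]$. Also, replacing $\tilde m_v$ by $m_v$ at the sources changes $P_i$ by at most $\omega_i$.

With probability at least $1-\beta_k$, every inner vertex at depth $j$ has a spontaneous reset in $(-(j+1)R,-jR]$. In that case $y$ depends on the open leaves only through the window $[-\ell,T]$. By the definition of $b_v$, it follows that
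$$\|P_i-\pi_i\bar Q_i\|\le\omega_i+\beta_k+n_k\max_{B_k(i)}b_v .$$

\medskip
{\it Step 3: conclusion.} Let $\Delta_i$ be the largest of $\omega_i$, $\|P_i-\pi_iQ'\|$ and $\|P_i-\pi_i\bar Q_i\|$. The output law of $Q'$ is within $2\Delta_i$ of $m_i$. So Lemma \ref{l:corr} gives $e_i\le2\Delta_i+2\sqrt{2\Delta_i}$.

First choose $k$ so that (\ref{e:shearer}) is small. Next choose $\varepsilon_1$, and hence $T$, in Lemma \ref{l:fin}. Finally choose $\varepsilon_2$, and hence $M'$ and $M$. By (G2), these choices make the mean of $\Delta_i$ as small as we wish.
\end{proof}

Given $G$, $X$ and the flags, we now draw words $Y_i\in A^{[0,T]}$ from the law
\begin{equation}\label{e:Y}
\prod_iQ_i(Y_i|Y_{U(i)}).
\end{equation}
By causality this is a probability measure. It is sampled one time step after another, with independent randomness at each neuron. The word $Y_i[0,t]$ then depends only on the randomness in $B_{kt}(i)$.

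If $B_{kt}(i)$ is a tree, then $Y_i[0,t]$ has exactly the law $m_i$ restricted to $[0,t]$. This follows by induction on $t$, because the words $Y_v[0,t)$, $v\in U(i)$, are independent with the right laws. Consequently, for all but $o(N)$ neurons $i$, the following two statements hold.
\begin{itemize}
\item[(Y1)] $(Y_{U(i)},Y_i)$ has law $\pi_iQ_i$.
\item[(Y2)] The words $Y_j$, $j\in\partial i$, are independent with laws $m_j$ on $[0,T]$.
\end{itemize}

\section{A counting argument and proof of Theorem \ref{t:main}}\label{s:count}
We first show that the state of the network, although it may depend strongly on the graph, depends little on a suitable small set of rows.

Let $\alpha_i=t_N+1-L_i(t_N+1)$ be the length of the memory of neuron $i$ at time $t_N$. Let $h_j$ be the maximum of $\alpha_i$ over $i=j$ and over the neurons $i$ with $j\in\partial i$. Let $\Xi_j$ consist of the last $h_j$ letters of $X_j$ up to time $t_N$. Given $G$ and $\Xi=(\Xi_j)$, the future is the dynamics (\ref{e:dyn}) started from the padded words $\Xi_j$.

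By (\ref{e:delta}) and (\ref{e:age}), $E\av_i\alpha_i^2$ is bounded. Hence
$$E\sum_jh_j\le E\sum_i(1+d(w_i))\alpha_i\le CN.$$
For a set $J$ of neurons, write $P_J(\xi)=P(\Xi=\xi\,|\,G_i,\ i\notin J)$.

\begin{lem}\label{l:erase}
After passing to a further subsequence, the following holds. Given $\varepsilon,c>0$, for all sufficiently small rational $\eta>0$ and all rational $0<\eta'\le\eta$, with probability at least $1-c/4-o(1)$ there is a set $J$ with $|J|\le\eta'N$ such that
\begin{equation}\label{e:erase}
P_J(\Xi)\le e^{\varepsilon N}P_{J'}(\Xi)\qquad\mbox{for all $J'$ with }|J'|\le4\eta N .
\end{equation}
\end{lem}

\begin{proof}
Put $\Lambda(s)=\max_{|J|\le sN}(-\log P_J(\Xi))$. This is non-negative and non-decreasing in $s$. The formula $\varpi(\xi)=\prod_j(2|A|)^{-|\xi_j|}$ defines a probability on $N$-tuples of non-empty words. So $E[\varpi(\Xi)/P_J(\Xi)]\le1$ for each of the $2^N$ sets $J$. By Jensen's inequality,
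$$E\Lambda(1)\le N\log2+\log(2|A|)\,E\sum_jh_j\le C'N .$$

Along a subsequence, $E\Lambda(s)/N$ converges to a limit $b(s)$ for every rational $s>0$. The function $b$ is monotone and bounded, so $b(4\eta)-b(0+)\le\varepsilon c/4$ for small $\eta$. By Markov's inequality, $\Lambda(4\eta)\le\Lambda(\eta')+\varepsilon N$ with probability at least $1-c/4-o(1)$. Take for $J$ a maximizer in $\Lambda(\eta')$.
\end{proof}

\begin{proof}{\bf of Theorem \ref{t:main}}
Suppose that $\nu_{\rm in}\ne\nu^\mu_{\rm in}$ with positive probability. Since the law of $\nu$ is shift invariant, there are a function $f$ as in Section \ref{s:tail} and constants $\gamma,c\in(0,1)$ such that
\begin{equation}\label{e:contra}
P\big(|\nu(f)-\nu^\mu(f)|>2\gamma\big)>2c .
\end{equation}
We construct an event whose probability is both bounded below and exponentially small.

\medskip
{\it Step 1: choice of the constants.} Put $\varepsilon=\gamma^2/10$ and $C_1=8/(c\delta^2)$, and let $h$ be the binary entropy function. Choose $\eta\le\gamma/8$ so small that Lemma \ref{l:erase} applies and
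\begin{equation}\label{e:eta}
\sqrt{4\eta C_1}\,\log(2|A|)+2h(4\eta)\le\varepsilon .
\end{equation}
This choice involves only the state at time $t_N$, so it does not depend on the window chosen next. Choose $\W_0$ as in Section \ref{s:res}. Choose $\varepsilon_3$ so that
$$\frac{2\varepsilon_3}\gamma+\frac{\varepsilon_3}{\eta(1-e^{-\varepsilon})}<\frac c2,$$
and take $k,T,M',M$ from Proposition \ref{p:res}. Recall that $t_N$ is then the time $-M-1$. Let $Y$ be drawn from (\ref{e:Y}).

The {\it type} $z_i$ of neuron $i$ is the ordered tree ${\cal T}_i$ with the names of the neurons removed. Each vertex $v$ carries three labels: the symbol ``source'' or else the mark $w_v$, the word $X_v[-M,M]$, and the word $Y_v$. Types belong to a finite set ${\cal Z}$ that does not depend on $N$. The last constant we choose is a rational $\eta'\le\eta$ with $\eta'\log|{\cal Z}|\le\varepsilon$.

\medskip
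{\it Step 2: an event of probability at least $c$.} Let $S$ consist of the sources and of the non-sources $i$ with
$$Q_i(Y_i|Y_{U(i)})>e^\varepsilon\bar Q_i(Y_i|Y_{U(i)}).$$
When (Y1) holds, this inequality has conditional probability at most $e_i/(1-e^{-\varepsilon})$. With probability tending to one there are at most $2\eta N$ sources. Hence
$$P(|S|>3\eta N)\le\frac{\varepsilon_3}{\eta(1-e^{-\varepsilon})}+o(1).$$

Let $\mu^Y$ be the empirical law of the $Y_i$. Let $\bar f$ be the mean of $f$ when $w$ has law $\rho_N$ and the inputs are i.i.d.\ with law $\mu^Y$. By (Y1), (Y2) and the law of large numbers, two approximations hold with errors tending to zero in probability. First, $\mu^Y$ is close to $\av_im_i=\mu_N$ on $[0,T]$. Second, $\av_if(w_i,Y_{\partial i})$ is close to the average of integrals in (\ref{e:f}). With (\ref{e:contra}), this shows that
\begin{equation}\label{e:atyp}
|\av_if(w_i,Y_{\partial i})-\bar f|>\gamma
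\end{equation}
holds with probability at least $2c-2\varepsilon_3/\gamma-o(1)$.

Let $\tau_i$ refer to the window $[-M,M]$. Then $\sum_i\tau_i^2\le C_1N$ with probability at least $1-c/4$. So for large $N$, with probability at least $c$, we have simultaneously this bound, $|S|\le3\eta N$, (\ref{e:atyp}), and (\ref{e:erase}) for some $J$.

Put $J'=S\cup J$, and let $\chi$ be the empirical law of the types. We conclude that, with probability at least $c$, there are sets $J\subset J'$ with $|J|\le\eta'N$ and $|J'|\le4\eta N$, and a law $\chi$, for which the following event ${\cal E}(J,J',\chi)$ occurs.
\begin{itemize}
\item[(a)] The types have empirical law $\chi$.
\item[(b)] $P_J(\Xi)\le e^{\varepsilon N}P_{J'}(\Xi)$.
\item[(c)] $\sum_{i\in J'}\tau_i\le\sqrt{4\eta C_1}\,N$.
\item[(d)] Each $i\notin J'$ is a non-source and satisfies $Q_i(Y_i|Y_{U(i)})\le e^\varepsilon\bar Q_i(Y_i|Y_{U(i)})$.
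\item[(e)] $\big|\sum_{i\notin J'}(f(w_i,Y_{\partial i})-\bar f)\big|\ge\gamma N/2$.
\end{itemize}
Here (c) comes from the Cauchy--Schwarz inequality, and (e) comes from (\ref{e:atyp}) and $4\eta\le\gamma/2$.

\medskip
{\it Step 3: the probability of ${\cal E}(J,J',\chi)$ as a sum over types.} Fix $J$, $J'$ and $\chi$. The law $\chi$ determines $\mu_N$ on $[-M,M]$. It therefore determines $\kappa$ and the map $X_v\mapsto m_v$. It also determines $\bar f$.

Let the {\it reduced type} $\bar z_i$ be $z_i$ with the $X$-labels erased at all non-source vertices. Once $\chi$ is fixed, $Q_i(Y_i|Y_{U(i)})$ is a function $Q(z_i)$ of the type. For a non-source, $\bar Q_i(Y_i|Y_{U(i)})$ is a function $\bar Q(\bar z_i)$ of the reduced type, and so is $f(w_i,Y_{\partial i})$. Both $Q$ and $\bar Q$ sum to one over the $Y$-label of the root.

Let $z=(z_i)$ be an array in ${\cal Z}^N$. We say that the row $G_i$ {\it fits} $z$ in either of two cases. The first is that $z_i$ is a source. The second is that $w_i$ is the mark at the root of $z_i$, and the subtrees at the children of this root are the types $z_j$, $j\in\partial i$, truncated at depth $k-1$. We use the same word for reduced types. Then
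\begin{equation}\label{e:sum}
P({\cal E}(J,J',\chi))\le\sum_{G,\xi,z}P(G)\,P_\emptyset(\xi)\,1_{\rm (a)\mbox{--}(e)}\prod_i\varphi_i,
\end{equation}
where
$$\varphi_i=1_{\{G_i\text{ fits }z\}}\ s_i\ K_i^\xi\ Q(z_i).$$
Here $s_i$ is the probability, given $w_i$, of the source status recorded at the root of $z_i$. The factor $K_i^\xi$ is the product of the transition probabilities of neuron $i$ over $[-M,M]$. It is computed from $G_i$, the padded past $\xi$, and the $X$-labels at the roots of $z$.

Among the rows, $\varphi_i$ depends only on $G_i$. Conditions (a), (c), (d) and (e) depend only on $z$.

\medskip
{\it Step 4: summation.} We bound (\ref{e:sum}) in four moves.

{\it The rows in $J$.} For $i\in J$, bound $\varphi_i$ by one. These rows now appear only in $P(G)P_\emptyset(\xi)$. Summing over them replaces $P_\emptyset(\xi)$ by $P_J(\xi)$. By (b), we may replace this by $e^{\varepsilon N}P_{J'}(\xi)$ and then drop condition (b).

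{\it The rows in $J'\setminus J$.} Such a row now appears only in its own probability and in $\varphi_i$. By (a), the types of its inputs are i.i.d.\ with law $\chi$. So (\ref{e:K}) bounds the average of $\varphi_i$ over $G_i$ by $(2|A|)^{\tau_i}R_\chi(z_i)$.

Here $R_\chi$ is the following sub-probability on ${\cal Z}$. Draw a mark from $\rho_N$, a source status, and independent input types from $\chi$. Draw the $X$-label of the root from $\tilde K$ and its $Y$-label from $Q$. Finally discard the mark and the inputs if the root is a source. This measure depends on neither $\xi$ nor $G$. By (c), the product of the factors $(2|A|)^{\tau_i}$ is at most $\exp(\sqrt{4\eta C_1}\log(2|A|)N)$.

{\it The original trains outside $J'$.} For $i\notin J'$, condition (d) gives
$$\varphi_i\le e^\varepsilon\,1_{\{G_i\text{ fits }z\}}\,K^\xi_i\,\bar Q(\bar z_i).$$
From now on we keep only three constraints: the neurons outside $J'$ are non-sources, (e) holds, and the reduced types have the empirical law $\bar\chi$ induced by $\chi$.

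Fix $\xi$, the rows outside $J'$, and the types $(z_i)_{i\in J'}$. By induction on depth, an array that fits these rows is determined by the root labels $(X_i,Y_i)_{i\notin J'}$. Its reduction is determined by $(Y_i)_{i\notin J'}$ alone, because none of these neurons is a source. Hence the words $(X_i)_{i\notin J'}$ appear only in $\prod_{i\notin J'}K_i^\xi$.

This product sums to one, since it is the law of the dynamics driven by the fixed words $(X_i)_{i\in J'}$. After this summation $\xi$ appears only in $P_{J'}(\xi)$, which also sums to one.

{\it The rows outside $J'$.} For fixed $(z_i)_{i\in J'}$, what remains is
$$\sum_{(\bar z_i)_{i\notin J'}}1_{\rm (e)}\,1_{\{\bar z\text{ has empirical law }\bar\chi\}}\prod_{i\notin J'}P(G_i\text{ fits }\bar z)\,\bar Q(\bar z_i).$$
When $\bar z$ has empirical law $\bar\chi$, the probability $P(G_i\text{ fits }\bar z)$ is a product. One factor is the $\rho_N$-probability of the root mark of $\bar z_i$. The others are the probabilities of its subtrees under the truncation of $\bar\chi$.

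Insert this product and drop the constraint on the empirical law. The sum is then at most the probability of (e) for $N-|J'|$ independent samples, each made of a mark with law $\rho_N$ and of i.i.d.\ inputs with law $\mu^Y$. For such a sample, $f$ has mean $\bar f$. By Hoeffding's inequality, the sum is at most $2e^{-\gamma^2N/2}$.

\medskip
{\it Step 5: conclusion.} Summing over $(z_i)_{i\in J'\setminus J}$ against $R_\chi$ gives a factor at most one. Summing over $(z_i)_{i\in J}$ gives at most $|{\cal Z}|^{\eta'N}\le e^{\varepsilon N}$. There are at most $e^{2h(4\eta)N}$ pairs $(J,J')$ and at most $(N+1)^{|{\cal Z}|}$ laws $\chi$. Conditions (b) and (d) each contributed a factor $e^{\varepsilon N}$. With (\ref{e:eta}), we obtain
$$c\le\sum_{J,J',\chi}P({\cal E}(J,J',\chi))\le2(N+1)^{|{\cal Z}|}\,e^{(4\varepsilon-\gamma^2/2)N}=2(N+1)^{|{\cal Z}|}\,e^{-\gamma^2N/10}.$$
This is impossible for large $N$. Hence $\nu_{\rm in}=\nu_{\rm in}^\mu$ almost surely, and part 1 of Lemma \ref{l:lim} gives $\nu=\nu^\mu$.
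\end{proof}

\section{Proof of Theorem \ref{t:isi}}\label{s:pisi}
\begin{proof}{\bf of part 1.}
With probability tending to $\lambda^2e^{-3\lambda}$, the given neuron $i$ has a single input $j$, neuron $j$ has a single input $k$, and $k$ has no input. We compute the covariance on this event. Put $q=1-\delta$.

A neuron with one input spikes surely at time $t$ if it was silent at time $t-1$ and its input spiked at time $t-2$. Otherwise it spikes with probability $\delta$. The train $X_k$ is i.i.d.\ with parameter $\delta$. So $U(t)=X_j(t-2)$ is a Markov chain, with
$$P(0|1)=q,\qquad P(0|0)=q^2 .$$
The pair $(X_i,U)$ is also a Markov chain.

Let $h(v)$ and $e(v)$ be the mean waiting times until the next spike of $i$, starting from the states $(0,v)$ and $(1,v)$ respectively. Then $h(v)=1+qP(0|v)h(0)$, so $h(1)>h(0)$. Also $e(v)=1+q\sum_{v'}P(v'|v)h(v')$. Since $P(1|0)>P(1|1)$, this gives $e(0)>e(1)$. Put $\sigma=S_2-S_1$. By the strong Markov property,
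$$ {\rm Cov}^G(S_3-S_2,\sigma)=(e(1)-e(0))\,{\rm Cov}^G(U(S_2),\sigma).$$
It suffices to show that $P(U(S_2)=0\,|\,\sigma=n)$ is non-increasing in $n$ and not constant.

Given the past, $U(t)=0$ has probability at most $q$, and observing a spike at time $t$ cannot increase this probability. Hence $y_0=P(U(S_1)=0)\le q$. The step that follows a spike gives no information on $U$. Therefore
$$P(U(S_2)=0\,|\,\sigma=1)=y_1:=q(1-\delta y_0)\ge q(1-\delta q).$$

For $n\ge2$, put $y_n=P(U(S_1+n)=0\,|\,\sigma\ge n)$. By Bayes' rule, $P(U(S_2)=0|\sigma=n)=\psi(y_n)$, where $\psi(y)=\delta y/(1-qy)$ is increasing. We have $y_2=q(1-\delta y_1)\in[q^2,q]$. For $n\ge3$ we have $y_n=q^2$, since two consecutive silences force $U=0$ at the second one. Finally
$$\psi(y_2)\le\psi(q)=\frac q{1+q}<q(1-\delta q)\le y_1,$$
because $(1+q)(1-\delta q)=1+q^3$. So the covariance is a strictly negative number that depends only on $\delta$.
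\end{proof}

\begin{proof}{\bf of part 2.}
By (\ref{e:cav}), we can realize $x$ as the output of a neuron with a Poisson number of inputs, of mean $\lambda$. These inputs $x_j$ are i.i.d.\ with law $\mu$, and they have independent weights $W_j$. Let $x$ and $\tilde x$ use the same noise, each of them spiking when $\zeta(t)$ is at most its spiking probability. The variable
$$V_{t,n}=\sum_jW_j\sum_{s=t-n}^{t-1}g(t-s)x_j(s)$$
is compound Poisson and independent of $\zeta$. Its mean is the potential used by $\tilde x$ when $L=t-n$. Its variance is at most $\lambda E[W^2]\Gamma(n)^2$.

Let $D_t$ be the event that $x$ and $\tilde x$ have the same last spike time before $t$ and disagree at time $t$. If that last spike is at time $t-n$, then there is no spontaneous spike in $(t-n,t)$. Hence
$$P(D_t)\le C_\phi\sum_{n\ge1}(1-\delta)^{n-1}E|V_{t,n}-EV_{t,n}|\le C_\phi\sqrt{\lambda E[W^2]}\sum_{n\ge1}(1-\delta)^{n-1}\Gamma(n).$$

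Suppose that $x(t)\ne\tilde x(t)$, and let $s\le t$ be the first disagreement after the last spontaneous spike. Then $D_s$ occurs and there is no spontaneous spike in $(s,t]$. These two events are independent. Summing $P(D_s)(1-\delta)^{t-s}$ over $s\le t$ gives the result.
\end{proof}

\end{document}
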